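\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ee}{\mathsf e}
\newcommand{\OO}{\mathcal O}
\newcommand{\GGO}{\mathbf{GGO}}
\newcommand{\GTE}{\mathbf{GTE}}
\newcommand{\GH}{\mathbf{GH}}
\newcommand{\yes}{$\bullet$}
\newcommand{\no}{$\times$}

\begin{document}

\title[The realizability question for grade 4 Gorenstein ideals]{A Complete Answer to the Realizability Question for Grade 4 Gorenstein Ideals}
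\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kustin and Miller sorted the Gorenstein ideals $I$ of grade $4$ in a regular local ring $(R,\fm,\Bbbk)$ into classes according to the multiplication on $\Tor^R_\bullet(R/I,\Bbbk)$. We determine, for every number of generators, exactly which classes occur. The obstructions hold in all characteristics and come from a theorem on matrix factorizations: over a factorial hypersurface, a nonzero minimal orthogonal matrix factorization has size $8$ or at least $12$. Every class that is not obstructed is realized by linkage. As an application, we determine all sequences of Betti numbers of grade $4$ almost complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,\Bbbk)$ be a regular local ring and let $I\subseteq R$ be a Gorenstein ideal of grade $4$, minimally generated by $m$ elements. The minimal free resolution $F_\bullet$ of $R/I$ has the form
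\[
0\longrightarrow R\longrightarrow R^{m}\longrightarrow R^{2m-2}\longrightarrow R^{m}\longrightarrow R\longrightarrow 0,
\]
and it is a differential graded (DG) algebra \cite{KM80,Kustin87}. Kustin and Miller \cite{KM85} classified the resulting algebras $A_\bullet=\Tor^R_\bullet(R/I,\Bbbk)$. Apart from complete intersections there are two single classes and one family, which we call $\GGO$, $\GTE$, and $\GH(p)$ as in \cite{Avramov89}. Here $1\le p\le m-1$.

This scheme is the companion of the classification in grade $3$ due to Weyman \cite{Weyman89} and to Avramov, Kustin, and Miller \cite{AKM88}. Both list the multiplication tables that might occur, without saying which do. For grade $3$, Avramov \cite[Question 3.8]{Avramov12} posed this as the \emph{realizability question}. Christensen, Veliche, and Weyman \cite{CVW20} found restrictions by linkage, and Hardesty \cite{Hardesty} realized the classes $\mathbf T$ and $\mathbf B$ and the boundary classes $\mathbf H(p,q)$ in every permissible format. We answer the realizability question for the Kustin--Miller classification.

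\begin{theorem}\label{main}
A grade $4$ Gorenstein ideal with $m$ generators that is not a complete intersection satisfies the condition listed for its class:
\begin{center}
\begin{tabular}{rl}
$\GGO$: & $m\ge 7$;\\
$\GTE$: & $m=7$ or $m\ge 9$;\\
$\GH(p)$: & $m=p+1$ with $p\ge5$ odd, \ or \ $m=p+5$ with $p\ge3$, \ or \ $m\ge p+7$.
\end{tabular}
\end{center}
Conversely, if $R$ contains an infinite field and $\dim R\ge4$, then each listed combination is realized by an ideal $I\subseteq\fm^2$ in the linkage class of a complete intersection.
\end{theorem}

The first assertion holds in every regular local ring, including those of mixed characteristic. Table~\ref{tab:1} shows the answer for $m\le12$. Notice the isolated gap at $p=m-6$, which persists for all $m\ge7$.

\begin{table}[h]
\centering
\begin{tabular}{|c|cc|ccccccccccc|}
\hline
 & & & \multicolumn{11}{c|}{$\GH(p)$ for $p=$}\\
$m$ & $\GGO$ & $\GTE$ & 1&2&3&4&5&6&7&8&9&10&11\\
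\hline
6 &\no&\no&\no&\no&\no&\no&\yes&&&&&&\\
7 &\yes&\yes&\no&\no&\no&\no&\no&\no&&&&&\\
8 &\yes&\no&\yes&\no&\yes&\no&\no&\no&\yes&&&&\\
9 &\yes&\yes&\yes&\yes&\no&\yes&\no&\no&\no&\no&&&\\
10&\yes&\yes&\yes&\yes&\yes&\no&\yes&\no&\no&\no&\yes&&\\
11&\yes&\yes&\yes&\yes&\yes&\yes&\no&\yes&\no&\no&\no&\no&\\
12&\yes&\yes&\yes&\yes&\yes&\yes&\yes&\no&\yes&\no&\no&\no&\yes\\
\hline
\end{tabular}
\caption{Classes that occur ($\bullet$) and that do not occur ($\times$).}\label{tab:1}
\end{table}

Examples in each class have long been known, as have restrictions for small $m$. Kunz \cite{Kunz} proved that $m\neq5$. An ideal with $m=6$ is a hypersurface section of a grade $3$ Gorenstein ideal, and so has class $\GH(5)$. This was shown under additional hypotheses by Herzog and Miller \cite{HM85} and by Vasconcelos and Villarreal \cite{VV86}, and in characteristic zero by Chmiel, Guerrieri, Ni, and Weyman \cite{CGNW}, who also conjectured structure theorems for $m=7$ and $m=8$. Theorem~\ref{main} treats all $m$, including the range $m\ge9$ in which ideals need not be linked to complete intersections.

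To obtain the restrictions, we turn $F_\bullet$ into a matrix factorization of an element of $I$ that respects quadratic forms, and we study it with spinors. Spinors were brought to bear on grade $4$ Gorenstein ideals by Reid \cite{Reid} and by Celikbas, Laxmi, and Weyman \cite{CLW}. Our key step exploits the $27$-dimensional representation of $E_6$. It was suggested by the way root systems of finite type force units to appear in \cite{CGNW,GNW24}, although we use no results from those papers. The examples are built with the tight double links of Kustin and Miller \cite{KM85b}. We keep track of their multiplication through a grading with all first syzygies in one degree, a device that Guerrieri, Ni, and Weyman \cite{GNW25} developed in grade $3$ and conjecturally extended to higher grade.

Section 2 recalls the classification and states our tools, whose proofs are collected in the Appendix. Sections 3, 4, and 5 treat the classes $\GTE$, $\GGO$, and $\GH(p)$, and together they prove Theorem~\ref{main}. Section 6 gives the application to almost complete intersections.

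\section{Background and Main Results}

From now on, $(R,\fm,\Bbbk)$ is a regular local ring and $I$ is a Gorenstein ideal of grade $4$ with $m$ minimal generators. We do not require $I\subseteq\fm^2$.

\begin{chunk}\label{dg}
By \cite{KM80}, and by \cite{Kustin87} when $2$ is not a unit, $(F_\bullet,d)$ is an associative, strictly graded-commutative DG algebra with divided powers, and the pairings $F_i\times F_{4-i}\to F_4$ are perfect. In particular, there is a quadratic map $F_2\to F_4$, $y\mapsto y^{(2)}$, whose polar form is the product and which satisfies $d(y^{(2)})=d(y)y$. The algebra $A_\bullet=F_\bullet\otimes_R\Bbbk$ has Poincar\'e duality.
\end{chunk}

\begin{chunk}\label{classification}
If $I$ is not a complete intersection, then $m\ge6$ by \cite{Kunz}. Assume this, and assume that $\Bbbk$ is algebraically closed. By \cite[Theorem 2.2]{KM85}, together with \cite{Kustin87} in residue characteristic $2$, there is a basis $\ee_1,\dots,\ee_m$ of $A_1$ for which the nonzero products $\ee_i\ee_j$ with $i<j$ are linearly independent and are given by one of the following:
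\begin{center}
\begin{tabular}{rl}
$\GGO$: & none;\\
$\GTE$: & $\ee_1\ee_2$, \ $\ee_1\ee_3$, \ $\ee_2\ee_3$;\\
$\GH(p)$: & $\ee_i\ee_{p+1}$ for $1\le i\le p$.
\end{tabular}
\end{center}
The class and the number $m$ determine the algebra $A_\bullet$.

In general, there is a flat local extension $R\to R'$, where $R'$ is a complete regular local ring whose residue field is the algebraic closure of $\Bbbk$. Passing to $IR'$ only extends the scalars of $A_\bullet$, and the class of $I$ is defined to be that of $IR'$. We therefore take $\Bbbk$ to be algebraically closed whenever we prove restrictions.
\end{chunk}

All our restrictions come from one result. For $0\ne\ee\in A_1$, set
\[
\rho(\ee)=m-1-\rank_\Bbbk(\ee A_1).
\]

\begin{theorem}\label{gap}
For every nonzero $\ee\in A_1$ one has $\rho(\ee)\notin\{1,2,3,5\}$. If $\rho(\ee)=0$, then $m$ is even.
\end{theorem}

The number $2\rho(\ee)$ is the size of a minimal matrix factorization, and Theorem~\ref{gap} is deduced from the next statement. A quadratic module is \emph{hyperbolic} if it is isomorphic to $E\oplus E^*$, with $E$ free and $q(e,\xi)=\xi(e)$.

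\begin{theorem}\label{mf}
Let $0\neq x\in\fm$ be such that $R/(x)$ is a unique factorization domain. Let $W$ and $V$ be hyperbolic $R$-modules of rank $2\rho>0$, and let $\alpha\colon W\to V$ be a linear map with
\[
q(\alpha\omega)=x\,q(\omega)\ \text{ for all }\omega\in W
\qquad\text{and}\qquad \alpha(W)\subseteq\fm V .
\]
Then $\rho=4$ or $\rho\ge6$.
\end{theorem}

We now describe the ideals used for realization.

\begin{chunk}\label{balanced}
Let $k$ be an infinite field and let $P=k[x_1,\dots,x_4]$ be standard graded. We call a homogeneous grade $4$ Gorenstein ideal $I\subseteq P$ \emph{balanced of type} $(n;\lambda_1,\dots,\lambda_m)$ if its minimal generators have degrees $n-\lambda_1,\dots,n-\lambda_m$, the space $A_2$ is concentrated in degree $n$, and $A_4$ is concentrated in degree $2n$. We arrange that $\lambda_1\ge\dots\ge\lambda_m$. Every generator has positive degree and is involved in a syzygy, so $0<\lambda_i<n$. The ideal $(x_1,\dots,x_4)$ is balanced of type $(2;1,1,1,1)$.

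The type determines the class. Indeed, $\ee_i\ee_j$ is the class of the Koszul relation between the $i$th and $j$th generators, which has degree $2n-\lambda_i-\lambda_j$. The Koszul relations are linearly independent over $k$, and the module of syzygies is generated in degree $n$. Hence, for $i\neq j$,
\begin{equation}\label{eq:products}
\lambda_i+\lambda_j\le n,\qquad\text{with equality if and only if }\ee_i\ee_j\ne0,
\end{equation}
and the nonzero products with $i<j$ are linearly independent. We write $p_i$ for the number of indices $j\ne i$ with $\lambda_i+\lambda_j=n$.
\end{chunk}

\begin{theorem}\label{link}
Let $I$ be balanced of type $(n;\lambda_1,\dots,\lambda_m)$. Under the stated assumptions, two complete intersection links lead from $I$ to a balanced ideal with the following data:
\begin{center}
\begin{tabular}{rccl}
 & class & generators & assumptions\\
(i) & $\GTE$ & $m+3$ & \\
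(ii) & $\GH(p_i+2)$ & $m+2$ & $1\le i\le m$\\
(iii) & $\GH(1)$ & $m+1$ & $I$ has class $\GGO$\\
(iv) & $\GGO$ & $m$ & $\lambda_{m-2}+\lambda_{m-1}+\lambda_m<n$ and $\lambda_1+\lambda_{m-2}<n$
\end{tabular}
\end{center}
In (i) the new type is $(2n;n,n,n,\lambda_1,\dots,\lambda_m)$. In (ii) it is, up to order, $(2n-\lambda_i;\,n,\,n-\lambda_i,\,n-\lambda_i,\,(\lambda_j)_{j\ne i})$.
\end{theorem}

\begin{chunk}\label{basechange}
Suppose that $R$ contains $k$ and $\dim R\ge4$. Sending $x_1,\dots,x_4$ to a regular sequence in $\fm^2$ defines a flat map $P\to R$. It preserves links and changes Tor algebras only by an extension of scalars. Thus, for the second assertion of Theorem~\ref{main}, it suffices to construct balanced ideals from $(x_1,\dots,x_4)$ by repeated use of Theorem~\ref{link}. Below, \emph{realized} means realized in this way.
\end{chunk}

The first family consists of the well-known hypersurface sections.

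\begin{lemma}\label{iterate}
If $\GH(p)$ is realized with $m$ generators, then $\GH(p+2)$ is realized with $m+2$ generators. The class $\GH(p)$ is realized with $p+1$ generators for every odd $p\ge5$.
\end{lemma}

\begin{proof}
A balanced ideal of class $\GH(p)$ has an index $i$ with $p_i=p$, so Theorem~\ref{link}(ii) gives the first assertion. The type $(2;1,1,1,1)$ has $p_1=3$, and Theorem~\ref{link}(ii) turns it into the type $(3;2,1,1,1,1,1)$, of class $\GH(5)$. Now apply the first assertion repeatedly.
\end{proof}

\section{Class $\GTE$}

\begin{theorem}\label{thm:GTE}
There exists an ideal of class $\GTE$ with $m$ generators if and only if $m=7$ or $m\ge9$.
\end{theorem}

\begin{proof}
For an ideal of class $\GTE$ we have $\rho(\ee_1)=m-3\ge3$. Theorem~\ref{gap} gives $m-3=4$ or $m-3\ge6$.

Conversely, balanced ideals with $4$, $6$, and $8$ generators are provided by \ref{balanced} and Lemma~\ref{iterate}. Theorem~\ref{link}(i) adds three generators, so by induction there are balanced ideals with $4$ generators and with any number $\ge6$ of generators. Applying Theorem~\ref{link}(i) to these realizes $\GTE$ for $m=7$ and for all $m\ge9$.
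\end{proof}

\section{Class $\GGO$}

\begin{theorem}\label{thm:GGO}
There exists an ideal of class $\GGO$ with $m$ generators if and only if $m\ge7$.
\end{theorem}

\begin{proof}
For an ideal of class $\GGO$ we have $\rho(\ee_1)=m-1\ge5$, so $m\ge7$ by Theorem~\ref{gap}.

Let $m=7$ or $m\ge9$. The proof of Theorem~\ref{thm:GTE} produces a balanced ideal of type $(2n;n,n,n,\lambda_1,\dots,\lambda_{m-3})$, where $(n;\lambda_1,\dots,\lambda_{m-3})$ is itself a balanced type. By \eqref{eq:products}, its three smallest entries have sum at most $3n/2<2n$. Moreover, $n+\lambda_j<2n$ for all $j$. Theorem~\ref{link}(iv) therefore applies and realizes $\GGO$ with $m$ generators.

For $m=8$, apply Theorem~\ref{link}(ii) to the type $(3;2,1,1,1,1,1)$ at an entry equal to $1$. The result has class $\GH(3)$ and type
\begin{equation}\label{eq:eight}
(5;3,2,2,2,1,1,1,1).
\end{equation}
Since $1+1+1<5$ and $3+1<5$, Theorem~\ref{link}(iv) applies to it.
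\end{proof}

\section{Class $\GH(p)$}

\begin{theorem}\label{thm:GH}
Let $p\ge1$. There exists an ideal of class $\GH(p)$ with $m$ generators if and only if
\begin{enumerate}
\item[i.] $m=p+1$ and $p\ge5$ is odd, or
\item[ii.] $m=p+5$ and $p\ge3$, or
\item[iii.] $m\ge p+7$.
\end{enumerate}
\end{theorem}

\begin{proof}
For an ideal of class $\GH(p)$ we have $\rho(\ee_{p+1})=m-1-p$. By Theorem~\ref{gap}, either $m=p+1$ is even, or $m=p+5$, or $m\ge p+7$. In the first case $p\ge5$, because $m\ge6$. In the second case, $p=1$ would give $m=6$ and $\rho(\ee_6)=5$, while $p=2$ would give $m=7$ and $\rho(\ee_1)=5$. Both contradict Theorem~\ref{gap}.

We turn to existence. Family i is realized in Lemma~\ref{iterate}. By the same lemma, it suffices to realize the two smallest values of $p$ in each of the other families.

In family ii, the type \eqref{eq:eight} has class $\GH(3)$ and $8$ generators. Applying Theorem~\ref{link}(i) to $(x_1,\dots,x_4)$ gives the type $(4;2,2,2,1,1,1,1)$, with $p_1=2$. Theorem~\ref{link}(ii) then yields class $\GH(4)$ with $9$ generators.

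In family iii, start with a balanced ideal of class $\GGO$ with $s\ge7$ generators, as in Theorem~\ref{thm:GGO}. Theorem~\ref{link}(iii) yields class $\GH(1)$ with $s+1$ generators, and Theorem~\ref{link}(ii) yields class $\GH(2)$ with $s+2$ generators.
\end{proof}

\begin{remark}
The gap at $\rho=5$ has a formal counterpart in grade $3$. Take an algebra of class $\mathbf H(p,q)$ and format $(m,n)$ in the notation of \cite{Hardesty}, with $p+q\geq1$. Its trivial extension by its shifted dual has the multiplication of class $\GH(p+q)$ with $m+n$ generators, so the distinguished generator has $\rho=m+n-1-p-q$. The corner $\mathbf H(n-1,m-4)$ of the boundary gives $\rho=4$. Its neighbors $\mathbf H(n-1,m-5)$ and $\mathbf H(n-2,m-4)$ give $\rho=5$, and both are excluded by the parity conditions in \cite[Theorem 1.1]{CVW20}.
\end{remark}

\section{Almost Complete Intersections}

Kustin \cite{Kustin93} classified the Tor algebras of grade $4$ perfect ideals with five generators by linking them to Gorenstein ideals. Through the same link, Theorem~\ref{main} determines which Betti numbers such ideals have.

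\begin{theorem}\label{thm:aci}
If $J\subseteq R$ is a perfect ideal of grade $4$ minimally generated by five elements, then the Betti numbers of $R/J$ are
\[
(1,\ 5,\ t+j+6,\ 2t+j+2,\ t)
\]
for integers $t\ge2$ and $0\le j\le4$ such that
\[
t+j\ge6\qquad\text{or}\qquad (t,j)\in\{(2,1),(3,1),(4,0),(4,1)\}.
\]
All these sequences occur if $R$ contains an infinite field and $\dim R\ge4$.
\end{theorem}

\begin{proof}
Let $I$ be Gorenstein of grade $4$, let $\fa\subsetneq I$ be generated by a regular sequence of length $4$, and set $J=\fa:I$. Every ideal $J$ as in the statement arises in this way: take for $\fa$ four of its minimal generators that form a regular sequence. Let $L\subseteq A_1$ be the image of $\fa$, and set $r_i=\rank_\Bbbk L^i$. By prime avoidance, every subspace of $A_1$ of rank at most $4$ is the image of a regular sequence of length $4$.

The mapping cone of the dual of the comparison map from the Koszul complex of $\fa$ to $F_\bullet$ resolves $R/J$; see \cite{PS74}. Modulo $\fm$, that comparison map has rank $r_i$ in degree $i$. Hence the Betti numbers of $R/J$ are
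\[
(1,\ 5-r_3-r_4,\ m+6-r_2-r_3,\ 2m+2-r_1-r_2,\ m-r_1).
\]
Thus $J$ has five generators precisely when $L^3=0$. In that case its Betti numbers have the stated form, with
\[
t=m-r_1,\qquad j=r_1-r_2,\qquad t+j=m-r_2 .
\]

If $I$ is a complete intersection, then $r_1\le2$, and $(t,j)$ is $(4,0)$, $(3,1)$, or $(2,1)$. Otherwise $m\ge6$, so $t\ge2$, and we consider the three classes.
\begin{itemize}
\item In class $\GGO$ we have $r_2=0$, so $j=r_1$ and $t+j\ge7$.
\item In class $\GTE$, the space $L^2$ is the exterior square of the projection of $L$ to $\langle\ee_1,\ee_2,\ee_3\rangle$. So $r_2\in\{0,1,3\}$ and $r_2\le r_1$. If $m-r_2\le5$, then Theorem~\ref{thm:GTE} forces $m=7$ and $r_2=3$, and $(t,j)$ is $(4,0)$ or $(3,1)$.
\item In class $\GH(p)$, let $H$ be the span of the $\ee_i$ with $i\ne p+1$. If $L\subseteq H$, then $r_2=0$ and $t+j\ge6$. Otherwise $L^2=\ee_{p+1}(L\cap H)$, so $r_2\le r_1-1\le3$, and $r_2=r_1-1$ when $p=m-1$. If $m-r_2\le5$, then Theorem~\ref{thm:GH} leaves two cases. Either $m=8$ and $r_2=3$, so that $(t,j)=(4,1)$, or $m=6$ and $p=5$, so that $j=1$ and $2\le t\le4$.
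\end{itemize}
In all cases $0\le j\le4$, and the restrictions follow.

For existence with $t+j\ge6$, choose $I$ with $m=t+j$, of class $\GH(5)$ if $m=6$ and of class $\GGO$ otherwise. Take $L$ of rank $j$ with $L^2=0$. The pairs $(4,0)$, $(3,1)$, and $(2,1)$ come from a complete intersection $I$ with $r_1=0,1,2$. The pair $(4,1)$ comes from class $\GH(5)$ with $m=6$ and $L=\langle\ee_1,\ee_6\rangle$.
\end{proof}

\appendix
\section{Matrix Factorizations and Double Links---Proofs}

We write $b$ for the polar form of a quadratic form $q$. General references for quadratic modules and spinors are \cite{Chevalley,Knus}. An element of a free module over a local ring is \emph{unimodular} if it is part of a basis.

\begin{chunk}\label{similitude}
Let $0\ne x\in\fm$. A linear map $\alpha\colon W\to V$ between hyperbolic modules of the same rank is an \emph{$x$-similitude} if $q(\alpha\omega)=x\,q(\omega)$ for all $\omega\in W$. Its adjoint $\alpha^\dagger$ then satisfies $\alpha^\dagger\alpha=x$, and hence also $\alpha\alpha^\dagger=x$. Thus $(\alpha,\alpha^\dagger)$ is a matrix factorization of $x$. The basic example is the map $\operatorname{diag}(1,x)$ on a hyperbolic plane.
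\end{chunk}

\begin{lemma}\label{split}
Let $\alpha\colon W\to V$ be an $x$-similitude and set $r=\rank_\Bbbk(\alpha\otimes\Bbbk)$. Then $\alpha$ is the orthogonal sum of $r$ copies of $\operatorname{diag}(1,x)$ and an $x$-similitude with entries in $\fm$.
\end{lemma}

\begin{proof}
Assume $r>0$. Since $W$ has a basis of isotropic vectors, there is an isotropic $\omega\in W$ such that $v=\alpha\omega$ is unimodular. The vector $v$ is isotropic, so there is an isotropic $v'\in V$ with $b(v,v')=1$. Set $\omega'=\alpha^\dagger v'$. Then $b(\omega,\omega')=1$ and $\alpha\omega'=xv'$, and the latter equality gives $q(\omega')=0$. So $\alpha$ restricts to $\operatorname{diag}(1,x)$ from the hyperbolic plane $\langle\omega,\omega'\rangle$ to $\langle v,v'\rangle$.

Since $\alpha^\dagger v=x\omega$ and $\alpha^\dagger v'=\omega'$, the map $\alpha$ sends the orthogonal complement of the first plane into that of the second. These complements are hyperbolic by Witt cancellation over local rings. We conclude by induction on $r$.
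\end{proof}

\begin{chunk}\label{spinors}
We recall the facts we need on spinors in rank $10$, all of which hold over $\mathbb Z$. Let $V=E\oplus E^*$ with $E$ free of rank $5$. Let $E$ act on $\bigwedge E^*$ by contraction and $E^*$ by multiplication. This identifies the Clifford algebra of $V$ with $\End(\bigwedge E^*)$, and its even part $C_0(V)$ with a product of two algebras of $16\times16$ matrices. Set
\[
S={\textstyle\bigwedge^0E^*\oplus\bigwedge^2E^*\oplus\bigwedge^4E^*},
\]
write its elements as $s=(s_0,s_2,s_4)$, and identify $\bigwedge^4E^*$ with $E$. There is a $\Spin(V)$-equivariant quadratic map
\[
\gamma\colon S\to V,\qquad \gamma(s)=\bigl(s_0s_4-s_2^{(2)},\ s_4\cdot s_2\bigr),
\]
where $s_4\cdot s_2\in E^*$ is the contraction, taken with a suitable sign. Its polar form is written $\gamma(s,s')$.

The scheme of totally isotropic direct summands of $V$ of rank $5$ has two components. One of them is the zero scheme of $\gamma$ in $\mathbb P(S)$, a point $s$ corresponding to the summand $\{v\in V\mid vs=0\}$. Exchanging one basis vector of $E$ with its dual exchanges the roles of the two components.

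Over a local ring, $\Spin(V)$ moves every unimodular $u\in S$ to the form
\begin{equation}\label{eq:normal}
u=(u_0,0,u_4)\quad\text{with $u_0$ a unit.}
\end{equation}
Indeed, the Weyl group permutes the $16$ coordinates transitively, so we may assume that $u_0$ is a unit, and we then multiply by $\exp(-u_2/u_0)$. In this form,
\begin{equation}\label{eq:gamma}
\gamma(u)=(u_0u_4,\,0)\qquad\text{and}\qquad
\gamma(u,s)=(u_0s_4+s_0u_4,\ u_4\cdot s_2).
\end{equation}
If $\gamma(u)=0$, then $u_4=0$. In that case the summand corresponding to $u$ is $E$, and $\gamma(u,S)=E$.
\end{chunk}

The next result is the heart of the paper. The vector $z$ in its proof is a point of the cone over the Cayley plane in the $27$-dimensional representation of $E_6$, and $T$ plays the role of the tangent space at $z$. The proof does not use this interpretation.

\begin{proposition}\label{ten}
Let $0\ne x\in\fm$ be such that $\bar R=R/(x)$ is a unique factorization domain. If $\alpha\colon W\to V$ is an $x$-similitude between hyperbolic modules of rank $10$, then $\alpha\otimes\Bbbk$ has rank $1$ or $5$.
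\end{proposition}

\begin{proof}
Set $M=\alpha(W)$. This is a free module with $xV\subseteq M\subseteq V$.

\medskip\noindent\emph{Step 1: a spinor.} The module $V/M$ is maximal Cohen--Macaulay over $\bar R$. It has rank $5$, because $(\det\alpha)^2$ is a unit multiple of $x^{10}$. Let $Z$ be its non-free locus over $\bar R$. As $\bar R$ is normal, $Z$ has codimension at least $2$ in $\Spec\bar R$, and hence at least $3$ in $\Spec R$. Set $U=\Spec R\setminus Z$ and $\bar U=\Spec\bar R\setminus Z$. Then
\begin{equation}\label{eq:vanishing}
H^0(U,\OO_U)=R,\qquad H^1(U,\OO_U)=0,\qquad H^0(\bar U,\OO_{\bar U})=\bar R .
\end{equation}
All line bundles on $U$ and on $\bar U$ are trivial, since $R$ and $\bar R$ are factorial.

Over $\bar U$, the module $M/xV$ is a totally isotropic subbundle of $V/xV$ of rank $5$. Since $\bar U$ is connected, we may choose the decomposition $V=E\oplus E^*$ so that this subbundle corresponds to a line subbundle of $S\otimes\OO_{\bar U}$. Choose a generator of that line bundle, and use \eqref{eq:vanishing} to lift it to an element $u\in S$. Then $\gamma(u)$ vanishes modulo $x$, so
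\[
\gamma(u)=xw\quad\text{for some }w\in V .
\]

Let $\fp\in\bar U$. After applying an element of $\Spin(V)$ over $R_\fp$, we may assume that $u$ has the form \eqref{eq:normal}. By \eqref{eq:gamma}, the following then hold over $R_\fp$:
\begin{equation}\label{eq:local}
w\in E,\qquad u_4=xw/u_0,\qquad M=E\oplus xE^*,\qquad \gamma(u,s)\equiv u_0s_4 \pmod{xV}.
\end{equation}
In particular, $w$ and all $\gamma(u,s)$ lie in $M_\fp$. Since $V/M$ is torsion-free over the domain $\bar R$, they lie in $M$.

\medskip\noindent\emph{Step 2: two maps.} Define
\[
\varphi\colon R\oplus S\oplus V\longrightarrow M,\qquad \varphi(a,s,v)=\gamma(u,s)-aw-xv,
\]
and set $T=\ker\varphi$. As $\gamma(u,u)=2xw$, the vector $z=(x,u,w)$ lies in $T$. Define
\[
\kappa\colon T\longrightarrow S,\qquad \kappa(a,s,v)=xs-au,
\]
and set $S'=\kappa(T)$. We claim that the following hold at every $\fp\in U$:
\begin{enumerate}
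\item[(a)] $\varphi$ is surjective;
\item[(b)] the kernel of $\kappa$ is generated by $z$;
\item[(c)] $S'$ is free of rank $16$, and it is stable under the operators $x^{-1}vv'$ on $S[1/x]$ for all $v,v'\in M$.
\end{enumerate}
Note that an element $(a,s,v)$ of $T$ is determined by $(a,s)$. If $x\notin\fp$, then $(a,s)$ is arbitrary and $S'_\fp=S_\fp$, so the claims are clear.

Let $\fp\in\bar U$, and work over $R_\fp$ in the coordinates of \eqref{eq:local}. Modulo $xV$ we have $\varphi(a,s,v)\equiv u_0s_4-aw$. This proves (a), and it shows that a pair $(a,s)$ comes from $T$ if and only if $u_0s_4-aw\in xE$. If $xs=au$, then $(a,s)=(s_0/u_0)(x,u)$, which proves (b). Finally,
\[
\kappa(a,s,v)=\Bigl(xs_0-au_0,\ xs_2,\ \frac{x}{u_0}\,(u_0s_4-aw)\Bigr),
\]
and therefore
\[
S'={\textstyle\bigwedge^0E^*\oplus x\bigwedge^2E^*\oplus x^2\bigwedge^4E^*}.
\]
Recall that $M=E\oplus xE^*$. If $v,v'\in E$, then $x^{-1}vv'$ lowers the degree by $2$ and divides by $x$. If $v,v'\in xE^*$, it raises the degree by $2$ and multiplies by $x$. If one factor lies in $E$ and the other in $xE^*$, it preserves each $\bigwedge^iE^*$. This proves (c).

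\medskip\noindent\emph{Step 3: the vector $z$ is unimodular.} Since $\alpha$ is an $x$-similitude, the rule $\omega\omega'\mapsto x^{-1}\alpha(\omega)\alpha(\omega')$ defines an algebra homomorphism $C_0(W)\to C_0(V)[1/x]$. By (c), it makes the rank $16$ vector bundle $S'|_U$ a module over $C_0(W)$, which is a product of two algebras of $16\times16$ matrices over $R$. By Morita equivalence, and because $U$ is connected, $S'|_U\cong\mathcal L^{\oplus16}$ for a line bundle $\mathcal L$ on $U$. Hence $S'|_U$ is trivial, and (b) yields an exact sequence
\[
0\longrightarrow\OO_U\xrightarrow{\ z\ }T|_U\longrightarrow\OO_U^{\,16}\longrightarrow0 .
\]
It splits by \eqref{eq:vanishing}. So $T|_U$ is a trivial bundle with a basis containing $z$, and $H^1(U,T|_U)=0$.

By (a), the sequence $0\to T|_U\to\OO_U^{\,27}\to M|_U\to0$ is exact, and it remains exact on global sections. Thus $\varphi$ is surjective over $R$, and $T=H^0(U,T|_U)$ is a free module with a basis containing $z$. As $M$ is free, $T$ is a direct summand of $R\oplus S\oplus V$. Hence $z$ is unimodular.

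\medskip\noindent\emph{Step 4: the rank.} Let bars denote reduction modulo $\fm$. Since $\varphi$ is surjective, the image of $\alpha\otimes\Bbbk$ is $\gamma(\bar u,\bar S)+\Bbbk\bar w$. If $\bar u=0$, then $\bar w\ne0$ by Step 3, and the image has rank $1$. If $\bar u\ne0$, then $\gamma(\bar u)=0$, so $\gamma(\bar u,\bar S)$ has rank $5$ by \ref{spinors}. The image of $\alpha\otimes\Bbbk$ is totally isotropic, so its rank is exactly $5$.
\end{proof}

\begin{chunk}\textbf{Proof of Theorem~\ref{mf}.}
Suppose that $1\le\rho\le5$. The orthogonal sum of $\alpha$ and $5-\rho$ copies of $\operatorname{diag}(1,x)$ is an $x$-similitude between hyperbolic modules of rank $10$. Modulo $\fm$ it has rank $5-\rho$. Proposition~\ref{ten} gives $5-\rho\in\{1,5\}$, so $\rho=4$. \qed
\end{chunk}

\begin{chunk}\textbf{Proof of Theorem~\ref{gap}.}
By \ref{classification}, we may assume that $R$ is complete and $\Bbbk$ is algebraically closed. Fix a generator $h$ of $F_4$, and define quadratic forms on $W=F_0\oplus F_2\oplus F_4$ and $V=F_1\oplus F_3$ by
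\[
q(a,y,ch)\,h=y^{(2)}-ach\qquad\text{and}\qquad q(f,g)\,h=-fg .
\]
By \ref{dg}, both forms are nonsingular of rank $2m$. By our assumption on $R$, they are hyperbolic.

We first lift $\ee$ so as to obtain a factorial hypersurface. Let $e_1,\dots,e_m$ be a basis of $F_1$, and let $\sum c_ie_i$ be a lift of $\ee$. Over the polynomial ring $R[t]=R[t_1,\dots,t_m]$, set
\[
e=\sum t_ie_i\qquad\text{and}\qquad x=d(e).
\]
Over $\Spec R\setminus V(I)$, the hypersurface $X=\Spec R[t]/(x)$ is a vector bundle. That open part of $X$ is therefore regular and irreducible, with trivial divisor class group. Its complement in $X$ has codimension $3$, because $I$ has height $4$. As $X$ is Cohen--Macaulay, it is normal and irreducible, with trivial class group.

Replace $R$ by the localization of $R[t]$ at $(\fm,t_1-c_1,\dots,t_m-c_m)$, and extend $I$, $F_\bullet$, $W$, and $V$ to this ring. This does not change $A_\bullet$. Now $e\in F_1$ lifts $\ee$, and $R/(x)$ is a unique factorization domain.

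Define
\[
\alpha\colon W\to V,\qquad \alpha(a,y,ch)=\bigl(d(y)+ae,\ ey+c\,d(h)\bigr).
\]
The elements $ey^{(2)}$, $y\,d(h)$, and $eh$ have degree $5$ and so vanish. Applying $d$ to them gives
\[
d(y)\,ey=-xy^{(2)},\qquad d(y)\,d(h)=0,\qquad e\,d(h)=xh .
\]
Together with $e^2=0$, these yield
\[
\bigl(d(y)+ae\bigr)\bigl(ey+c\,d(h)\bigr)=-x\bigl(y^{(2)}-ach\bigr).
\]
Thus $\alpha$ is an $x$-similitude.

Modulo $\fm$, the map $\alpha$ is multiplication by $\ee$ on $A_0\oplus A_2\oplus A_4$. By Poincar\'e duality, $\ee A_2$ and $\ee A_1$ have the same rank, so $\alpha\otimes\Bbbk$ has rank $1+\rank_\Bbbk(\ee A_1)$. By Lemma~\ref{split}, the map $\alpha$ is the orthogonal sum of copies of $\operatorname{diag}(1,x)$ and an $x$-similitude with entries in $\fm$ between hyperbolic modules of rank $2\rho(\ee)$. Theorem~\ref{mf} shows that $\rho(\ee)\notin\{1,2,3,5\}$.

Suppose that $\rho(\ee)=0$. Then the cokernel of $\alpha$ is free over $\bar R=R/(x)$. Multiplication by $e$ is a square-zero homotopy for $x$ on $F_\bullet$. So Shamash's construction \cite{Shamash} gives a free resolution of $R/I$ over $\bar R$, and its fourth differential is $\alpha\otimes\bar R$. Hence $R/I$ has finite projective dimension over $\bar R$, and $I/(x)$ is a perfect Gorenstein ideal of grade $3$ in $\bar R$. Since $\ee\ne0$, this ideal is minimally generated by $m-1$ elements. By \cite[Theorem 2.1]{BE77}, the number $m-1$ is odd. \qed
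\end{chunk}

It remains to prove Theorem~\ref{link}. We use the notation of \ref{balanced}.

\begin{lemma}\label{double}
Let $I$ be balanced of type $(n;\lambda_1,\dots,\lambda_m)$. Let $a_1,a_2,a_3\in I$ be a homogeneous regular sequence with $\deg a_i=n-\ell_i$ and $\ell_i\ge0$. Assume that the $a_i$ with $\ell_i>0$ are part of a minimal generating set of $I$, and that
\[
\delta=n-\ell_1-\ell_2-\ell_3>0 .
\]
Then two complete intersection links lead from $I$ to a balanced ideal of type
\[
(n+\delta;\ \ell_1+\delta,\ \ell_2+\delta,\ \ell_3+\delta,\ \text{the remaining }\lambda_j),
\]
where the remaining $\lambda_j$ are those left after deleting one entry equal to $\ell_i$ for each $i$ with $\ell_i>0$.
\end{lemma}

\begin{proof}
The ring $B=P/(a_1,a_2,a_3)$ is Gorenstein of dimension one. Set $\fa=IB$, and form $\fa^{-1}=B:\fa$ in the graded total ring of fractions of $B$. The degrees of the $a_i$ add up to $2n+\delta$, so
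\[
\fa^{-1}/B\cong\Ext^1_B(P/I,B)\cong\Ext_P^4(P/I,P)(-2n-\delta)\cong (P/I)(-\delta).
\]
Thus $\fa^{-1}=B+B\theta$ for some $\theta$ of degree $\delta$. After adding a general element of $B_\delta$, we may assume that $\theta$ is a nonzerodivisor.

Let $I'\subsetneq P$ be the preimage of $\theta\fa$. It has grade $4$, and $(\theta\fa)^{-1}=B+B\theta^{-1}$. So $\Ext^1_B(P/I',B)$ is cyclic, generated in degree $-\delta$. Set $n'=n+\delta$ and $A'_\bullet=\Tor^P_\bullet(P/I',k)$. It follows that $I'$ is Gorenstein and that $A'_4$ is concentrated in degree $2n'$. For a homogeneous nonzerodivisor $c\in B_+\fa$ we have $(c):_B\fa=(\theta c):_B\theta\fa$. Hence $I$ and $I'$ are directly linked to a common ideal.

Let $\Lambda_\bullet=\Tor_\bullet^P(B,k)$, an exterior algebra on generators of degrees $n-\ell_i$. Consider the exact sequence
\[
\Lambda_2\to A_2\to\Tor_1^P(\fa,k)\to\Lambda_1\to A_1\to\fa\otimes_Pk\to0 .
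\]
The kernel of $\Lambda_1\to A_1$ is spanned by the generators with $\ell_i=0$. So $\Tor_1^P(\fa,k)$ is concentrated in degree $n$, and the minimal generators of $\fa$ have degrees $n-\lambda_j$ for the remaining $\lambda_j$.

Now use the same sequence for $\theta\fa\cong\fa(-\delta)$. The space $\Tor_1^P(\theta\fa,k)$ is concentrated in degree $n'>n$, so $\Lambda_1\to A_1'$ is injective. The minimal generators of $I'$ therefore have degrees $n'-(\ell_i+\delta)$ and $n'-\lambda_j$, as claimed. The generators of $\Lambda_2$ have degrees $n'+\ell_i$, so $A_2'$ lies in degrees $\ge n'$. The perfect pairing $A'_2\times A'_2\to A'_4$ then forces $A'_2$ to be concentrated in degree $n'$.
\end{proof}

\begin{chunk}\textbf{Proof of Theorem~\ref{link}.}
We apply Lemma~\ref{double} to general forms in $I$ of suitable degrees. By Krull's theorem, for $0\le j\le3$ the forms in $I$ of degree $n-\lambda_{m-j}$ generate an ideal of height at least $4-j$. The forms in $I$ of degree $n$ generate an ideal of height $4$. Thus, in each case below, general forms chosen in order of increasing degree satisfy the hypotheses of the lemma. By \eqref{eq:products}, the new class is determined by the pairs of entries of the new type whose sum is $n'=n+\delta$. Two remaining entries $\lambda_j$ never form such a pair, since their sum is at most $n$.

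(i) Take $(\ell_1,\ell_2,\ell_3)=(0,0,0)$. Then $n'=2n$, and there are three new entries equal to $n$. Any two of them add up to $n'$, while $n+\lambda_j<n'$. The class is $\GTE$.

(ii) Take $(\ell_1,\ell_2,\ell_3)=(\lambda_i,0,0)$. Then $n'=2n-\lambda_i$, and $\lambda_i$ is replaced by $n$, $n-\lambda_i$, $n-\lambda_i$. The entry $n$ pairs with both entries $n-\lambda_i$, and with the $p_i$ remaining entries that satisfy $\lambda_i+\lambda_j=n$. There are no other pairs, since $2(n-\lambda_i)<n'$ and $n-\lambda_i+\lambda_j<n'$. The class is $\GH(p_i+2)$.

(iii) Take $(\ell_1,\ell_2,\ell_3)=(\lambda_1,\lambda_m,0)$. Since $I$ has class $\GGO$, any two entries of its type have sum less than $n$. In particular $\delta>0$, and the new entries are $\lambda_1+\delta$, $\lambda_m+\delta$, and $\delta$. The first two add up to $n'$. The sum of $\delta$ with either of them is $n'-\lambda_m$ or $n'-\lambda_1$. The sum of a new entry with a remaining $\lambda_j$ is at most $\lambda_1+\lambda_j+\delta<n'$. The class is $\GH(1)$.

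(iv) Take $(\ell_1,\ell_2,\ell_3)=(\lambda_{m-2},\lambda_{m-1},\lambda_m)$. The first assumption says that $\delta>0$. The sum of two new entries is $n'-\ell_i<n'$ for some $i$. By the second assumption, the sum of a new entry with a remaining one is at most $\lambda_1+\lambda_{m-2}+\delta<n'$. The class is $\GGO$. \qed
\end{chunk}

\end{document}
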